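\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Multiplicative recurrence by a halving argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing the $Q$-trick by a halving argument in $L^2$, we give a short proof of Leung's theorem that multiplicative pseudorandomness implies multiplicative recurrence, including its Khintchine-type refinement. We also reprove its applications to Piatetski--Shapiro and nil-Bohr sets, without appealing to Heath-Brown's Type II estimate or to the orthogonality theorem of Frantzikinakis--Host.
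\end{abstract}

\maketitle

\section{Introduction}

\textit{Multiplicative recurrence} is the analogue of Poincar\'e recurrence for actions of $(\N,\times)$. It belongs to the ergodic Ramsey theory of Bergelson \cite{Ber}, and it underlies the partition regularity theorems of Frantzikinakis--Host \cite{FH} and Frantzikinakis--Klurman--Moreira \cite{FKM}. Recently, Leung \cite{Leu} adapted the method of \cite{FKM} to obtain a general criterion for recurrence. The purpose of this paper is to simplify its proof.

The criterion relates two notions, of which the first is dynamical. By an \textit{action} we mean a family $(T_n)_{n\in\N}$ of measure-preserving maps of a probability space $(X,\mathcal B,\mu)$ with $T_1=\mathrm{id}$ and $T_{mn}=T_m\circ T_n$. The maps need not be invertible.

\begin{definition}[Set of multiplicative recurrence]
We say that $R\subseteq\Q_{>0}$ is a \textit{set of multiplicative recurrence} if the following holds for every action. Whenever $\mu(B)>0$, some pair of natural numbers $m\ne n$ with $m/n\in R$ satisfies $\mu(T_m^{-1}B\cap T_n^{-1}B)>0$.
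\end{definition}

The second notion is arithmetic. Let $\M$ denote the compact group of completely multiplicative functions from $\N$ to the unit circle, and put
\[
 \Phi_K:=\Big\{\prod_{p\leq K}p^{v_p}:K<v_p\leq2K\Big\}.
\]

\begin{definition}[Multiplicatively pseudorandom set]
Following \cite{Leu}, we say that $R\subseteq\N$ is \textit{multiplicatively pseudorandom} if, once $K$ is large enough, each $Q\in\Phi_K$ has infinitely many multiples in $R$ and satisfies
\begin{equation}\label{eq:pr}
 \lim_{N\to\infty}\Big(\E_{\substack{n\leq N\\Qn\in R}}f(n)-\E_{\substack{n\leq N\\n\in R}}f(n)\Big)=0
 \qquad\text{for each }f\in\M.
\end{equation}
\end{definition}

The main theorem of \cite{Leu} reads as follows.

\begin{theorem}[Leung]\label{thm:main}
If $R\subseteq\N$ is multiplicatively pseudorandom, then $R$ is a set of multiplicative recurrence.
\end{theorem}

We prove it in the stronger form of \cite[Theorem~1.2]{Leu}. Write $R(x):=|R\cap[1,x]|$.

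\begin{theorem}[Leung]\label{thm:khin}
Let $R$ be multiplicatively pseudorandom. Given an action, a set $B$ of positive measure and $\varepsilon>0$, put
\[
 S:=\{n\in R:\mu(T_n^{-1}B\cap B)>\mu(B)^2-\varepsilon\}.
\]
Then $S$ is infinite. Moreover, we have $\liminf_{x\to\infty}S(x)/R(x)>0$ provided that
\begin{equation}\label{eq:count}
 |R\cap Q\N\cap[1,x]|\gg_{R,Q}R(x),\qquad R(x/C)\gg_{R,C}R(x)
\end{equation}
as $x\to\infty$, for all $Q\in\N$ and $C\geq1$.
\end{theorem}

Theorem~\ref{thm:main} follows on taking $\varepsilon<\mu(B)^2$ and the pair $(m,1)$ with $1<m\in S$.

The only earlier proof that we know is the one in \cite{Leu}. It rests on the \textit{$Q$-trick} of \cite{FKM}: one averages over the F\o lner sets $\Phi_K$, removes the non-trivial characters by an orthogonality relation and an iterated limit in $N$ and $K$, and bounds from below the atom of the spectral measure at the trivial character. We replace all of these steps by one observation. If $\langle u\circ T_m,u\rangle\leq b$, then averaging $u$ with $u\circ T_m$ at least halves the excess of $\|u\|^2$ over $b$. Iterating this produces at most $4/\varepsilon^2$ dilations $Q$, and \eqref{eq:pr} is needed only for them.

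The observation is a finite version of the minimal-norm argument in Birkhoff's proof of the mean ergodic theorem \cite{Bir}, and is closely related to Godement's mean of a positive definite function \cite{God}. The use of Bochner's theorem and the concluding count are retained from \cite{Leu}.

The longest argument in \cite{Leu} verifies the criterion for the smooth elements of a \textit{Piatetski--Shapiro set}. Put
\[
 \mathcal P_c:=\{\lfloor k^c\rfloor:k\in\N\},\qquad
 \mathcal S_\delta:=\{n\in\N:P^+(n)\leq n^\delta\}.
\]
Smooth values of $\lfloor k^c\rfloor$ were studied earlier by Baker, Banks, Br\"udern, Shparlinski, and Weingartner \cite{BBBSW} and by Akbal \cite{Akb}. The next statement is \cite[Theorem~1.3]{Leu} with an explicit range of $\delta$.

\begin{theorem}\label{thm:ps}
Let $1<c<6/5$, put $\gamma:=1/c$, and let $0<\delta\leq(6\gamma-5)/30$. Then $\mathcal P_c\cap\mathcal S_\delta$ is multiplicatively pseudorandom and satisfies \eqref{eq:count}. Hence $\mathcal P_c$ is a set of multiplicative recurrence.
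\end{theorem}

Leung adapts Heath-Brown's Type II estimate \cite{HB}, which involves a partition of the frequencies and an optimization leading to a six-term bound. However, a smooth number of size $x$ has a factor of size close to $x^{1/6}$, and at that size a single application of the Cauchy--Schwarz inequality is enough.

The second application concerns a \textit{nilmanifold} $X=G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. Let $m_X$ be its invariant probability measure. A \textit{polynomial sequence} in $G$ has the form $g(n)=a_1^{P_1(n)}\cdots a_k^{P_k(n)}$ with $a_i\in G$ and integer-valued polynomials $P_i$. It is \textit{totally equidistributed} if $g(n)\Gamma$ equidistributes in $X$ along every arithmetic progression.

\begin{definition}[Regular irrational nil-Bohr set]
A \textit{regular irrational nil-Bohr set} is a set $\{n\in\N:g(n)\Gamma\in A\}$, where $g$ is a totally equidistributed polynomial sequence and $A\subseteq X$ is a Borel set of positive measure with null boundary.
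\end{definition}

\begin{theorem}[Leung]\label{thm:nil}
Regular irrational nil-Bohr sets are multiplicatively pseudorandom and satisfy \eqref{eq:count}. Hence they are sets of multiplicative recurrence.
\end{theorem}

In \cite{Leu} this is read off from \cite[Theorem~2.2]{FH}, which is in turn derived from a difficult finitary estimate. We show that the strategy of Frantzikinakis--Host takes less than a page when it is carried out qualitatively.

\medskip
\noindent\textit{Notation.}
The symbol $\E$ denotes the mean over the finite range in its subscript, and $e(t):=\exp(2\pi it)$. The largest and smallest prime factors of $n\geq2$ are $P^+(n)$ and $P^-(n)$, and $P^+(1):=1$. In Section~\ref{sec:khin}, norms and inner products are those of $L^2(\mu)$.

\section{Proof of Theorem~\ref{thm:khin}}\label{sec:khin}

For $m,n\in\N$, put
\[
 \varphi(m/n):=\langle 1_B\circ T_m,1_B\circ T_n\rangle=\mu(T_m^{-1}B\cap T_n^{-1}B).
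\]
The right-hand side depends only on $m/n$, because the maps preserve $\mu$. The following lemma involves neither $R$ nor $\M$.

\begin{lemma}\label{lem:halving}
Let $0<\varepsilon<\mu(B)^2$. There exist $r_1,\ldots,r_k\in\Q_{>0}$, not necessarily distinct, such that $k\leq\varepsilon^{-2}$ and
\[
 \E_{j\leq k}\varphi(mr_j)>\mu(B)^2-\varepsilon\qquad\text{for all }m\in\N.
\]
\end{lemma}

\begin{proof}
Put $b:=\mu(B)^2-\varepsilon$ and start with $u:=1_B$. As long as some $m\in\N$ satisfies $\langle u\circ T_m,u\rangle\leq b$, replace $u$ by $u':=\frac12(u+u\circ T_m)$. Then
\[
 \|u'\|^2-b=\tfrac12\|u\|^2+\tfrac12\langle u\circ T_m,u\rangle-b\leq\tfrac12\big(\|u\|^2-b\big).
\]
The quantity $\|u\|^2-b$ is initially at most $1$. It never falls below $\varepsilon$, since $\|u\|\geq\int u\,d\mu=\mu(B)$. Hence the process stops after $t$ steps, where $2^t\leq1/\varepsilon$. At that point $u=\E_{i\leq2^t}1_B\circ T_{q_i}$ for some $q_i\in\N$, and every $m\in\N$ satisfies
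\[
 b<\langle u\circ T_m,u\rangle=\E_{i,i'\leq2^t}\varphi(mq_i/q_{i'}).
\]
Take the $r_j$ to be the ratios $q_i/q_{i'}$.
\end{proof}

Since the inequality holds for every $m$, we may move the $r_j$ into $\Phi_K$ and average over $R$.

\begin{proof}[Proof of Theorem~\ref{thm:khin}]
We may assume that $\varepsilon<\mu(B)^2$. Apply Lemma~\ref{lem:halving} with $\varepsilon/2$. For a large even $K$, the numbers $Q_j:=r_j\prod_{p\leq K}p^{3K/2}$ all lie in $\Phi_K$ and so satisfy \eqref{eq:pr}. The lemma gives
\begin{equation}\label{eq:all}
 \E_{j\leq k}\varphi(Q_jn)>\mu(B)^2-\frac\varepsilon2\qquad\text{for all }n\in\N.
\end{equation}

The function $\varphi$ is positive definite on $\Q_{>0}$, as it is defined by a Gram matrix, and the dual group of $\Q_{>0}$ is $\M$. Bochner's theorem \cite[Section~1.4.3]{Rud} therefore gives a finite measure $\sigma$ on $\M$ with $\varphi(Qn)=\int f(Q)f(n)\,d\sigma(f)$ for $Q,n\in\N$. Integrate \eqref{eq:pr}, with $Q=Q_j$, against $f(Q_j)\,d\sigma(f)$. By dominated convergence and \eqref{eq:all}, as $N\to\infty$ we have
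\[
 \E_{j\leq k}\E_{\substack{n\leq N\\Q_jn\in R}}\varphi(Q_jn)
 =\E_{\substack{n\leq N\\n\in R}}\E_{j\leq k}\varphi(Q_jn)+o(1)
 \geq\mu(B)^2-\frac\varepsilon2+o(1).
\]

On $R$ we have $\varphi\leq\mu(B)^2-\varepsilon+1_S$. Thus, for large $N$, the left-hand average with $1_S$ in place of $\varphi$ is at least $\varepsilon/3$. Putting $C:=\max_jQ_j$, we deduce that
\[
 S(CN)\geq\frac\varepsilon3\min_{j\leq k}|R\cap Q_j\N\cap[1,N]|.
\]
The right-hand side tends to infinity, so $S$ is infinite. Under \eqref{eq:count}, the choice $N=\lfloor x/C\rfloor$ gives $S(x)\gg R(N)\geq R(x/(2C))\gg R(x)$ for all large $x$.
\end{proof}

This completes the proof of the main theorem. Sections~\ref{sec:ps} and \ref{sec:nil} concern only the applications.

\section{Proof of Theorem~\ref{thm:ps}}\label{sec:ps}

In this section, implied constants may depend on $c$, $\delta$ and $Q$. Put $\Delta(m):=(m+1)^\gamma-m^\gamma$. The theorem follows once the indicator of $\mathcal P_c$ is replaced by this weight.

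\begin{proposition}\label{prop:ps}
Fix $Q\in\N$. As $x\to\infty$, uniformly for $f\in\M$, we have
\[
 \sum_{\substack{m\leq x,\ Q\mid m\\m\in\mathcal S_\delta}}f(m)\big(1_{\mathcal P_c}(m)-\Delta(m)\big)=o(x^\gamma).
\]
\end{proposition}

Assume the proposition for the moment, and put $R:=\mathcal P_c\cap\mathcal S_\delta$. Dickman's theorem \cite[Chapter~III.5]{Ten} states that, for fixed $\kappa>0$, there are $(\rho(1/\kappa)+o(1))N$ integers $n\leq N$ with $P^+(n)\leq N^\kappa$, where $\rho$ is positive and continuous. If $0<\kappa<\delta<\kappa'$ and $N$ is large, then for $N/\log N<n\leq N$ we have
\[
 P^+(n)\leq N^\kappa\ \Longrightarrow\ Qn\in\mathcal S_\delta\ \Longrightarrow\ P^+(n)\leq N^{\kappa'}.
\]
Letting $\kappa,\kappa'\to\delta$, we see that the conditions $Qn\in\mathcal S_\delta$ and $P^+(n)\leq N^\delta$ disagree for only $o(N)$ integers $n\leq N$. The sum of $n^{\gamma-1}$ over these integers is $o(N^\gamma)$. Since $\Delta(Qn)=\gamma(Qn)^{\gamma-1}+O(n^{\gamma-2})$, the proposition with $x=QN$ gives
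\[
 \sum_{\substack{n\leq N\\Qn\in R}}f(n)=\gamma Q^{\gamma-1}\sum_{\substack{n\leq N\\P^+(n)\leq N^\delta}}f(n)n^{\gamma-1}+o(N^\gamma).
\]
For $f\equiv1$ the right-hand side is $\asymp N^\gamma$, which proves \eqref{eq:count}. Dividing the general formula by the one for $f\equiv1$ cancels $Q^{\gamma-1}$ and proves \eqref{eq:pr}. Theorem~\ref{thm:ps} follows.

The proposition requires two lemmas. For large $x$, set
\[
 H:=\lfloor x^{1-\gamma+\delta}\rfloor,\qquad D:=x^{1/6+\delta},\qquad M:=x^{5/6}.
\]
The hypothesis on $\delta$ says that $1-\gamma\leq\frac16-5\delta$, so that $H\leq D$ and $HD\leq x^{1/3-3\delta}$.

We use two classical bounds for $\sum e(\phi(s))$ over an interval of length at most $Y$, where $Y\geq1$ \cite[Theorems~2.1 and~2.2]{GK}. The sum is $O(1/\theta)$ if $\phi'$ is monotone and $0<\theta\leq|\phi'|\leq\frac12$. It is $O(Y\Lambda^{1/2}+\Lambda^{-1/2})$ if $|\phi''|\asymp\Lambda$. For $\lambda\ne0$ and any interval $I\subseteq[1,M]$, they give
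\begin{equation}\label{eq:vdc}
 \sum_{s\in I}e(\lambda s^\gamma)\ll\frac{M^{1-\gamma}}{|\lambda|}+(|\lambda|M^\gamma)^{1/2}.
\end{equation}
Indeed, on $I\cap[Y,2Y)$ use the first bound if $|\lambda|Y^{\gamma-1}\leq\frac12$ and the second otherwise, and sum over the powers of two $Y\leq M$.

\begin{lemma}\label{lem:bilinear}
For any intervals $I_d\subseteq\R$ and any coefficients $|a_{h,d}|\leq1$, we have
\[
 \sum_{s\leq M}\bigg|\sum_{\substack{h\leq H,\ d\leq D\\s\in I_d}}a_{h,d}\,e\big(h(ds)^\gamma\big)\bigg|\ll x^{1-3\delta/2}(\log x)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left-hand side is at most
\begin{equation}\label{eq:cs}
 M\sum_{h,k\leq H}\ \sum_{d,r\leq D}\bigg|\sum_{s\in I_d\cap I_r\cap[1,M]}e(\lambda s^\gamma)\bigg|,
 \qquad\lambda:=hd^\gamma-kr^\gamma.
\end{equation}
Call $(h,k,d,r)$ \textit{close} if $|\lambda|\leq1/(3D^2)$. In that case
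\[
 |\log(h/k)-\gamma\log(r/d)|\leq1/(3D^2).
\]
The logarithms of distinct fractions with numerators and denominators in $[1,D]$ differ by at least $1/D^2$. As $\gamma>2/3$, each of the ratios $h/k$ and $r/d$ in a close quadruple determines the other.

Let $\nu_Y(t)$ count the representations of $t$ as a ratio of two integers in $[1,Y]$. At most $2j$ reduced fractions have larger term $j$, so
\[
 \sum_t\nu_Y(t)^2\leq\sum_{j\leq Y}2j(Y/j)^2\ll Y^2\log(2Y).
\]
The number of close quadruples is therefore at most\footnote{This is a special case of the spacing bounds in \cite{HB} and \cite[Lemma~1]{FI}.}
\[
 \Big(\sum_t\nu_H(t)^2\Big)^{1/2}\Big(\sum_t\nu_D(t)^2\Big)^{1/2}\ll HD\log x.
\]
For these we bound the inner sum in \eqref{eq:cs} by $M$. All other quadruples satisfy $1/(3D^2)<|\lambda|\leq HD^\gamma$, and \eqref{eq:vdc} bounds their inner sums by $O(x^{1/2+2\delta})$. Thus \eqref{eq:cs} is
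\[
 \ll M^2HD\log x+M(HD)^2x^{1/2+2\delta}\ll x^{2-3\delta}\log x.\qedhere
\]
\end{proof}

An integer $m$ lies in $\mathcal P_c$ exactly when $[m^\gamma,(m+1)^\gamma)$ contains an integer. We detect this with the Fej\'er kernel, putting
\[
 F_H(t):=\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(ht),\qquad w(m):=\int_{m^\gamma}^{(m+1)^\gamma}F_H(t)\,dt.
\]

\begin{lemma}\label{lem:fejer}
We have $\sum_{m\leq x}|1_{\mathcal P_c}(m)-w(m)|=o(x^\gamma)$.
\end{lemma}

\begin{proof}
Both $1_{\mathcal P_c}$ and $w$ are non-negative, and both have sum $x^\gamma+O(1)$ over $m\leq x$. It therefore suffices to show that the positive part of $1_{\mathcal P_c}-w$ has sum $o(x^\gamma)$.

Fix $0<\varepsilon<\frac12$. If $m=\lfloor k^c\rfloor\leq x$ and $\varepsilon\leq\{k^c\}\leq1-\varepsilon$, then $[m^\gamma,(m+1)^\gamma]$ contains $[k-\eta,k+\eta]$, where $\eta:=\gamma\varepsilon(2x)^{\gamma-1}$. Since $F_H(t)\ll1/(Ht^2)$ for $0<|t|\leq\frac12$, we get
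\[
 w(m)\geq1-O\big(1/(H\eta)\big)=1-o(1).
\]
The sequence $(k^c)$ is equidistributed modulo one \cite[Chapter~1, Theorem~3.5]{KN}, so only $(2\varepsilon+o(1))x^\gamma$ elements of $\mathcal P_c\cap[1,x]$ remain. Let $\varepsilon\to0$.
\end{proof}

The two lemmas are joined by the classical greedy factorization of a smooth number, which is used in the same way in \cite{Leu}.

\begin{proof}[Proof of Proposition~\ref{prop:ps}]
Put $z_m:=f(m)$ if $m\in\mathcal S_\delta\cap Q\N$, and $z_m:=0$ otherwise. We claim that, uniformly for $t\leq x$ and $f\in\M$,
\begin{equation}\label{eq:exp}
 \sum_{0<|h|\leq H}\bigg|\sum_{m\leq t}z_me(hm^\gamma)\bigg|=o(x).
\end{equation}
By conjugating $f$, it suffices to treat $h>0$. Remove the absolute values by inserting factors $\omega_h$ of modulus one.

Put $U:=x^{1/6}$. The terms $m=Qn$ with $n\leq U$ contribute $O(UH)=o(x)$. If $n>U$, multiply together the prime factors of $n$, largest first, until the product $d$ exceeds $U$. This identifies the integers $n=d\ell>U$ with the triples $(p,d,\ell)$ satisfying
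\[
 P^-(d)=p,\qquad U<d\leq Up,\qquad P^+(\ell)\leq p.
\]
Put $s:=Q\ell$, so that $m=ds$. The conditions $m\in\mathcal S_\delta$ and $m\leq t$ become
\[
 P^+(Qd)^{1/\delta}\leq ds\leq t,
\]
which define an interval $I_d$ for $s$. They also force $p\leq x^\delta$, $d\leq D$ and $s\leq M$. For each $p\leq x^\delta$, apply the triangle inequality in $s$ and then Lemma~\ref{lem:bilinear}, taking $a_{h,d}:=\omega_hf(d)$ if $P^-(d)=p$ and $U<d\leq Up$, and $a_{h,d}:=0$ otherwise. The total is $O(x^{1-\delta/2}(\log x)^{1/2})$, which proves \eqref{eq:exp}.

Now fix $0<\varepsilon<1$. Multiply the identity
\[
 w(m)-\Delta(m)=\int_0^{\Delta(m)}\sum_{0<|h|<H}\Big(1-\frac{|h|}H\Big)e(hv)e(hm^\gamma)\,dv
\]
by $z_m$ and sum over $\varepsilon x<m\leq x$. As $\Delta$ is decreasing, the condition $\Delta(m)>v$ restricts $m$ to an interval, which is empty unless $v<(\varepsilon x)^{\gamma-1}$. Hence \eqref{eq:exp} gives
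\[
 \sum_{\varepsilon x<m\leq x}z_m\big(w(m)-\Delta(m)\big)=o_\varepsilon(x^\gamma).
\]
By Lemma~\ref{lem:fejer}, we may replace $w$ by $1_{\mathcal P_c}$ here. The terms $m\leq\varepsilon x$ contribute $O((\varepsilon x)^\gamma)$ to the sum in the proposition, and letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:nil}}\label{sec:nil}

We need the following case of \cite[Theorem~2.2]{FH}, which we prove directly.

\begin{proposition}\label{prop:nil}
Let $g$ be a totally equidistributed polynomial sequence, and let $F$ be continuous on $X$. For each $f\in\M$, we have
\[
 \lim_{N\to\infty}\E_{n\leq N}f(n)\Big(F(g(n)\Gamma)-\int_XF\,dm_X\Big)=0.
\]
\end{proposition}

To deduce the theorem, let $R=\{n\in\N:g(n)\Gamma\in A\}$. Since $\partial A$ is null, the function $1_A$ lies between continuous functions with arbitrarily close integrals. By equidistribution, the proposition therefore extends to $F=1_A$. Applying it to the totally equidistributed sequence $g(Qn)$, we obtain
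\[
 \sum_{\substack{n\leq N\\Qn\in R}}f(n)=m_X(A)\sum_{n\leq N}f(n)+o(N).
\]
This yields \eqref{eq:count} and \eqref{eq:pr} as in Section~\ref{sec:ps}.

The proof of the proposition quotes two standard theorems.

\begin{lemma}[K\'atai \cite{Kat}]\label{lem:katai}
Let $(a(n))$ be a bounded sequence such that $\E_{n\leq N}a(pn)\overline{a(qn)}\to0$ for all primes $p\ne q$. Then $\E_{n\leq N}f(n)a(n)\to0$ for every $f\in\M$.
\end{lemma}

\begin{lemma}[{Leibman \cite[Theorem~B]{Lei}}]\label{lem:leibman}
Let $G/\Gamma$ be a nilmanifold and $g$ any polynomial sequence in $G$. There exist a closed connected subgroup $J\leq G$ and $\ell\in\N$ with the following property. Along each residue class modulo $\ell$, the sequence $g(n)\Gamma$ lies in a closed $J$-orbit and equidistributes with respect to the $J$-invariant probability measure on that orbit.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
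We induct on the nilpotency class $s$ of $G$, the case of the trivial group being clear. Let $Z$ be the last non-trivial term of the lower central series. It is a central vector group, which we write additively, and the torus $Z/(Z\cap\Gamma)$ acts on $X$. By uniform Fourier approximation along this torus, we may assume that $F(zx)=e(\xi(z))F(x)$ for all $z\in Z$, where $\xi:Z\to\R$ is linear. If $\xi=0$, then $F$ descends to $G/Z\Gamma$ and the inductive hypothesis applies. Assume that $\xi\ne0$, so that $\int_XF\,dm_X=0$.

Fix primes $p\ne q$, and let $J\leq G\times G$ be given by Lemma~\ref{lem:leibman} for the sequence $(g(pn),g(qn))$. We shall find an element of $J$ that multiplies $F\otimes\overline F$ by $-1$. This function then has integral zero on each closed $J$-orbit, and Lemmas~\ref{lem:leibman} and \ref{lem:katai} complete the proof.

Identify $G/[G,G]$ with $\R^d$ so that $\Gamma$ maps onto $\Z^d$, and write the image of $g(n)$ as $\bar g(n)=\sum_i\alpha_in^i$. For $i\geq1$, define the rational subspace
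\[
 V_i:=\{k\in\Q^d:k\cdot\alpha_i\in\Q\}^\perp\subseteq\R^d.
\]
These subspaces span $\R^d$. Otherwise some non-zero $k\in\Z^d$ would have $k\cdot\alpha_i\in\Q$ for all $i\geq1$, and $k\cdot\bar g(n)$ would take finitely many values modulo one, contrary to equidistribution.

The image $W$ of $J$ in $\R^d\times\R^d$ is a subspace, and it is rational because $J$ has a compact orbit. If $(k,k')\in\Z^{2d}$ is orthogonal to $W$, then $k\cdot\bar g(pn)+k'\cdot\bar g(qn)$ takes finitely many values modulo one. Weyl's equidistribution theorem then gives $(p^ik+q^ik')\cdot\alpha_i\in\Q$ for $i\geq1$, so $p^ik+q^ik'$ is orthogonal to $V_i$. Consequently,
\[
 (p^iv,q^iv)\in W\qquad\text{for all }v\in V_i.
\]

The iterated commutator of $s$ elements induces a multilinear map $\beta:(\R^d)^s\to Z$ whose values span $Z$ (the identity map if $s=1$). We may thus choose $v_j\in V_{i_j}$ such that $z:=\beta(v_1,\ldots,v_s)$ has $\xi(z)\ne0$. Put $i:=i_1+\cdots+i_s$, and rescale $v_1$ so that $(p^i-q^i)\xi(z)=\frac12$. Lift each $(p^{i_j}v_j,q^{i_j}v_j)$ to $J$. The iterated commutator of the lifts is $(p^iz,q^iz)\in J$, and it multiplies $F\otimes\overline F$ by $e(\frac12)=-1$.
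\end{proof}

\section{Limitations and further remarks}

The only property of $\bigcup_K\Phi_K$ used in Section~\ref{sec:khin} is that it contains a dilate of every finite set of positive rationals. Any set of integers with this property could replace it in the definition of pseudorandomness. The number of dilations needed is bounded in terms of $\varepsilon$ alone. Their size depends on the action, so the argument gives no uniform lower bound for the relative density of $S$.

Bochner's theorem is the one substantial input to the proof of Theorem~\ref{thm:khin}. It carries \eqref{eq:pr} from characters to $\varphi$, and we do not know how to avoid it. We have not enlarged the range $1<c<6/5$, and we have not revisited the results of \cite{Leu} on generalized polynomials and value distribution.

\end{document}
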